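\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddc}{\mathrm{dd}^c}
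\newcommand{\fr}{\mathbf{e}}
\allowdisplaybreaks

\title{Sharp large deviations for the critical points of random branched coverings of the Riemann sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma$ be a closed Riemann surface with a volume form $\omega$ of mass one. Ancona showed that the average of a smooth function $f$ over the critical points of a random degree $d$ branched covering $\Sigma\to\C\mathbb{P}^1$ is $\epsilon_d$-far from $\int f\omega$ with probability at most $\exp(-C\epsilon_d d)$. We show that this probability equals $\exp(-(2+o(1))\epsilon_d d^2/\|\Delta f\|_\infty)$ whenever $d^{-1}\ll\epsilon_d\ll1$, and that the empirical measure of the critical points satisfies a full large deviations principle with speed $d^2$ and an explicit rate function. We also find the exact exponents in the Gaussian range $d^{-3/2}\ll\epsilon_d\ll d^{-1}$, for the number of critical points in a smooth domain, and for the hole probability.
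\end{abstract}

\section*{Introduction}

Fix a closed connected Riemann surface $\Sigma$ of genus $g$ and a smooth volume form $\omega$ with $\int_\Sigma\omega=1$. A branched covering $u:\Sigma\to\C\mathbb{P}^1$ of degree $d$ has $n_d=2d+2g-2$ critical points, counted with multiplicity. They define a probability measure
$$T_u=\frac1{n_d}\sum_{x\in\Crit(u)}\delta_x\in\Prob(\Sigma).$$
In \cite{anc}, Ancona associated with $\omega$ a probability measure $\mu_d$ on the space $\M_d(\Sigma)$ of these coverings; we recall it in Section \ref{sectproba}. His main theorem says that, for $f$ smooth and $\epsilon_d$ of order $d^{-a}$ with $a\in[0,1)$, the event $|T_u(f)-\int_\Sigma f\omega|\geq\epsilon_d$ has probability at most $\exp(-C\epsilon_dd)$.
\begin{center}\emph{What is the true probability of such a deviation?}\end{center}
We set $\ddc=\frac{i}{2\pi}\partial\bar\partial$ and define $\Delta$ by $\ddc f=(\Delta f)\,\omega$. Distances and lengths refer to the conformal metric with area form $\omega$, whose Laplace--Beltrami operator is $4\pi\Delta$. Our first theorem gains a factor $d$ in the exponent and gives the best constant.

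\begin{thm}\label{smooth}
Let $f\in\mathcal{C}^2(\Sigma,\R)$ be non-constant.
\begin{enumerate}
\item For every $\theta\in(0,1)$ there are $C$ and $d_0$, depending only on $\Sigma$, $\omega$ and $\theta$, such that for all $d\geq d_0$ and all $\epsilon>0$,
$$\mu_d\Big\{\Big|T_u(f)-\int_\Sigma f\omega\Big|\geq\epsilon\Big\}\leq\exp\Big(-\frac{2\theta\,\epsilon d^2}{\|\Delta f\|_\infty}+Cd\Big).$$
\item If $\epsilon_d\to0$ and $d\epsilon_d\to\infty$, then
$$\mu_d\Big\{\Big|T_u(f)-\int_\Sigma f\omega\Big|\geq\epsilon_d\Big\}=\exp\Big(-(2+o(1))\frac{\epsilon_d d^2}{\|\Delta f\|_\infty}\Big).$$
\end{enumerate}
\end{thm}

Deviations of fixed size are described by a large deviations principle. For $\nu\in\Prob(\Sigma)$, let $\psi_\nu$ be the $\omega$-subharmonic function with $\omega+\ddc\psi_\nu=\nu$ and $\max\psi_\nu=0$, and put
$$I(\nu)=-\int_\Sigma\psi_\nu\,\omega-\int_\Sigma\psi_\nu\,\dd\nu\in[0,+\infty].$$
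The function $I$ is convex, lower semicontinuous for the weak topology, and vanishes only at $\omega$.

\begin{thm}\label{ldp}
For every Borel set $\mathcal{A}\subset\Prob(\Sigma)$, with interior $\mathcal{A}^\circ$ and closure $\overline{\mathcal{A}}$,
$$-\inf_{\mathcal{A}^\circ}I\leq\liminf_{d\to\infty}\frac{\log\mu_d\{T_u\in\mathcal{A}\}}{d^2}\leq\limsup_{d\to\infty}\frac{\log\mu_d\{T_u\in\mathcal{A}\}}{d^2}\leq-\inf_{\overline{\mathcal{A}}}I.$$
In particular, if $f$ is continuous and $0<\epsilon<\max f-\int_\Sigma f\omega$, then
$$\lim_{d\to\infty}\frac1{d^2}\log\mu_d\Big\{T_u(f)-\int_\Sigma f\omega\geq\epsilon\Big\}=-\min\Big\{I(\nu):\ \nu(f)-\int_\Sigma f\omega\geq\epsilon\Big\}\in(-\infty,0).$$
\end{thm}

The assumption $d\epsilon_d\to\infty$ in Theorem \ref{smooth} cannot be dropped. At scale $1/d$ the mean of $T_u(f)$ feels the Gauss curvature $\kappa$ of $\Sigma$, and below this scale the tails are Gaussian. Let $w$ be the Wronskian of two independent copies of the Gaussian entire function $\sum_k\xi_k\zeta^k/\sqrt{k!}$, let $\dd A$ be the Lebesgue measure of $\C$, and put
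$$b(f)=\int_\Sigma f\Big(1-g-\frac{\kappa}{4\pi}\Big)\omega,\qquad\sigma^2=\frac1\pi\int_\C\Cov\big(\log|w(0)|^2,\log|w(\zeta)|^2\big)\,\dd A(\zeta).$$

\begin{thm}\label{gaussian}
We have $2\leq\sigma^2<\infty$. If $f\in\mathcal{C}^2(\Sigma,\R)$ is non-constant, $d\epsilon_d\to0$ and $d^{3/2}\epsilon_d\to\infty$, then
$$\mu_d\Big\{\Big|T_u(f)-\int_\Sigma f\omega-\frac{b(f)}d\Big|\geq\epsilon_d\Big\}=\exp\Big(-(2+o(1))\frac{\epsilon_d^2d^3}{\sigma^2\|\Delta f\|_{L^2}^2}\Big).$$
\end{thm}

For the number of critical points in an open set $U$ and for the hole probability, the bounds of \cite{anc} are $\exp(-C_U\epsilon_d^3d)$ and $\exp(-C_Ud)$. We replace both by asymptotics. We say that $U$ has $\mathcal{C}^2$ boundary if it is the interior of a compact $\mathcal{C}^2$ subsurface with non-empty boundary.

\begin{thm}\label{number}
Let $U\subset\Sigma$ have $\mathcal{C}^2$ boundary, of length $\ell$. If $\epsilon_d\to0$ and $\sqrt d\,\epsilon_d\to\infty$, then
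$$\mu_d\Big\{\Big|\frac1{2d}\#(\Crit(u)\cap U)-\Vol(U)\Big|\geq\epsilon_d\Big\}=\exp\Big(-\Big(\frac{16\pi}{3\ell^2}+o(1)\Big)\epsilon_d^3d^2\Big).$$
\end{thm}

\begin{thm}\label{hole}
Let $U\subset\Sigma$ be a non-empty open set which is not dense. There are $c,C>0$ such that $e^{-Cd^2}\leq\mu_d\{\Crit(u)\cap U=\emptyset\}\leq e^{-cd^2}$ for large $d$. If $U$ has $\mathcal{C}^2$ boundary, then
$$\lim_{d\to\infty}\frac1{d^2}\log\mu_d\{\Crit(u)\cap U=\emptyset\}=-\min\{I(\nu):\ \nu(U)=0\}.$$
\end{thm}

Two points are left open. In the window $\epsilon_d\asymp1/d$ between Theorems \ref{smooth} and \ref{gaussian}, we find the exponent only up to a constant factor (Remark \ref{window}). For the number of critical points in $U$, we do not treat $\epsilon_d=O(d^{-1/2})$.

Here is the idea of the upper bounds. The critical points of $u=[\alpha:\beta]$ are the zeros of the Wronskian $W$ of $\alpha$ and $\beta$, and we need the probability that $W$ is very small on a large region. This may happen because $\alpha$ and $\beta$ are small, but also because they are nearly proportional, with a ratio that changes from place to place. We show that, whatever the reason, the smallness of $W$ near a point forces the exterior product of the first $m$ Taylor coefficients of $\alpha$ and $\beta$ to be almost as small. The squared norm of this product has negative moments of every order less than $m-1$. The Brascamp--Lieb inequality then lets us compute as if $\Sigma$ carried about $d/m$ independent jets of length $m$. Since $(m-1)/m\to1$, nothing is lost as $m\to\infty$.

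For the zeros of one Gaussian section, much is known. Upper bounds with speed $d^2$ are due to Shiffman, Zelditch and Zrebiec \cite{szz}. Zeitouni and Zelditch \cite{zz} and Zelditch \cite{zel} proved a large deviations principle, whose rate function in degree $d$ and at speed $d^2$ is $I/2$. Hole probabilities on Riemann surfaces were computed in \cite{dgw,wx}. For the Gaussian entire function, the cubic exponent of Theorem \ref{number} is part of the Jancovici--Lebowitz--Manificat law proved by Nazarov, Sodin and Volberg \cite{nsv}, and Ghosh and Nishry \cite{gn} found the optimal configurations for overcrowding in discs. The sharp results among these start from the joint density of the zeros. We have no such formula for $W$, which is not Gaussian, and the answer is indeed different: the exponent in Theorem \ref{ldp} is \emph{half} of the exponent for a Gaussian section of the line bundle of degree $n_d$ in which $W$ lives.

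Section \ref{framework} recalls the measure $\mu_d$ and studies weighted $L^2$-products and the function $I$. Section \ref{largesection} proves the key estimate, Proposition \ref{key}. The five theorems are deduced in Section \ref{prove}.

\section{Framework and weighted Gaussian measures}\label{framework}

\subsection{The probability measure on $\M_d(\Sigma)$}\label{sectproba}

We follow \cite[Section 1]{anc}. The degree $d$ is always large. A line bundle $\LL\in\Pic^d(\Sigma)$ has a Hermitian metric $|\cdot|$ with curvature form $d\cdot\omega$, unique up to a constant which plays no role. The space $H^0(\Sigma,\LL)$ has dimension $N_d=d+1-g$. For a continuous real function $\varphi$, we set
$$\|s\|_\varphi^2=\int_\Sigma|s|^2e^{-d\varphi}\omega,\qquad\|F\|_\varphi^2=\|\alpha\|_\varphi^2+\|\beta\|_\varphi^2\quad\text{for }F=(\alpha,\beta)\in H^0(\Sigma,\LL)^2.$$
Fix a Lebesgue measure $\dd F$ on $H^0(\Sigma,\LL)^2$. Let $\gamma_\varphi=Z_\varphi^{-1}e^{-\|F\|_\varphi^2}\dd F$ be the Gaussian probability measure with weight $\varphi$, and let $\E_\varphi$ be its expectation.

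Almost every pair $F$ has no common zero and defines a covering $u=[\alpha:\beta]$. Let $\mu_\LL$ be the law of $u$ under $\gamma_0$; it is the Fubini--Study measure of $\mathbb{P}(H^0(\Sigma,\LL)^2)$. The measure $\mu_d$ is the average of $\mu_\LL$ over the Haar measure of $\Pic^d(\Sigma)$.

All constants and error terms below are uniform in $\LL$. It is therefore enough to work with $\gamma_0$, and the theorems also hold for each $\mu_\LL$.

\subsection{Weighted $L^2$-products and jets}

For $\varphi\in\mathcal{C}^2(\Sigma,\R)$ we write
$$\omega_\varphi=(1+\Delta\varphi)\,\omega,\qquad\Dir(\varphi)=-\int_\Sigma\varphi\Delta\varphi\,\omega\geq0,\qquad\En(\varphi)=\int_\Sigma\varphi\,(\omega+\omega_\varphi),$$
so that
\begin{equation}\label{energy}
\En(\varphi)=2\int_\Sigma\varphi\,\omega-\Dir(\varphi)=2\int_\Sigma\varphi\,\omega_\varphi+\Dir(\varphi).
\end{equation}
We need weights that depend on $d$.

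\begin{defn}
A sequence $\varphi=\varphi_d$ of $\mathcal{C}^2$ functions is an \emph{admissible weight} if, for large $d$, the density $\varrho=1+\Delta\varphi$ lies between two positive constants, and if $\sup\{|\varrho(x)-\varrho(y)|:\dist(x,y)\leq d^{-1/2}\}\to0$.
\end{defn}

A fixed function with $\omega_\varphi>0$ is admissible. In Sections \ref{framework} and \ref{largesection}, $\varphi$ denotes an admissible weight. Constants and error terms are uniform in the points of $\Sigma$, and depend on $\varphi$ only through the bounds in this definition. In particular they are uniform over the weights $t\varphi$, $t\in[0,1]$.

\begin{prop}\label{model}
There is a sequence $S=S_d\to\infty$ with the following property. Every $x\in\Sigma$ is the centre of a holomorphic coordinate $\zeta$, with discs $D_x(R)=\{|\zeta|<R\}$ of diameter $O(R/\sqrt d)$ for $R\leq S$, and $\LL$ has a holomorphic frame $\fr$ on $D_x(S)$, such that on $D_x(S)$
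\begin{equation}\label{local}
\varrho=(1+o(1))\varrho(x),\qquad d\cdot\omega_\varphi=(1+o(1))\frac{\dd A(\zeta)}\pi,\qquad|\fr|^2e^{-d\varphi}=(1+o(1))\,d\cdot\varrho(x)\,e^{-|\zeta|^2}.
\end{equation}
Moreover, for fixed $R>0$ and every $y\in\Sigma$,
\begin{equation}\label{count}
\omega_\varphi\big(\{x:\ y\in D_x(R)\}\big)=(1+o(1))\,R^2/d.
\end{equation}
\end{prop}

\begin{proof}
Split $\Sigma$ into finitely many Borel sets, each relatively compact in a chart $z$, and write $\omega=\lambda\,\dd A(z)$. For $x$ in one of these sets, put $\zeta=(\pi d\cdot\varrho(x)\lambda(x))^{1/2}(z-z(x))$. For fixed $R$, the ratios $\varrho/\varrho(x)$ and $\lambda/\lambda(x)$ tend to $1$ on $D_x(R)$. If $S\to\infty$ slowly enough, they are $1+o(S^{-2})$ on $D_x(2S)$. This gives the first two estimates.

Take any holomorphic frame $\fr_0$ on $D_x(2S)$ and write $|\fr_0|^2e^{-d\varphi}=e^{-|\zeta|^2-\Psi}$. Then $\ddc\Psi=d\cdot\omega_\varphi-\dd A/\pi=o(S^{-2})\,\dd A$. By the maximum principle, $\Psi$ is within $o(1)$ on $D_x(S)$ of the harmonic function with the same boundary values. Write that function as $2\,\mathrm{Re}\,k$ with $k$ holomorphic, and take $\fr=(d\cdot\varrho(x))^{1/2}e^k\fr_0$.

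Finally, if $\dist(x,y)=O(d^{-1/2})$, the coordinate centred at $x$ satisfies $|\zeta(y)|^2=(1+o(1))\pi d\cdot\varrho(y)\dist(x,y)^2$. So the set in \eqref{count} lies between two balls centred at $y$ with radii $(1+o(1))R(\pi d\cdot\varrho(y))^{-1/2}$.
\end{proof}

For a section $s=(\sum_kc_k\zeta^k)\,\fr$ holomorphic near $x$ and for $m\geq1$, put
$$j_x^ms=\sum_{k<m}c_k\zeta^k,\qquad|j_x^ms|^2=\sum_{k<m}k!\,|c_k|^2.$$
Let $P_x^m$ be the orthogonal projection of $(H^0(\Sigma,\LL),\|\cdot\|_\varphi)$ onto $(\ker j_x^m)^\perp$. It does not depend on $\zeta$ or $\fr$. We denote by $\Gamma_m$ a sum of $m$ independent exponential variables of mean one, and we set $p_m(R)=\mathbb{P}(\Gamma_m\leq R^2)$.

\begin{prop}\label{jets}
Fix $m\geq1$. For large $d$ the projection $P_x^m$ has rank $m$, and every $s\in H^0(\Sigma,\LL)$ satisfies
\begin{gather}
\|P_x^ms\|_\varphi=(1+o(1))\,|j_x^ms|,\label{isometry}\\
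\int_{D_x(R)}|s|^2e^{-d\varphi}\omega\geq(1-o(1))\,p_m(R)\,\|P_x^ms\|_\varphi^2\qquad(0<R\leq S).\label{mass}
\end{gather}
Moreover, there are numbers $\Lambda_m$, $m\geq2$, with $\Lambda_m/m\to1$, such that for fixed $m$ and large $d$
\begin{equation}\label{frame}
\frac d{\Lambda_m}\int_\Sigma\|P_x^ms\|_\varphi^2\,\omega_\varphi(x)\leq\|s\|_\varphi^2.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{local} and the orthogonality of the monomials, a section $s$ holomorphic on $D_x(R)$ satisfies
\begin{equation}\label{bessel}
\int_{D_x(R)}|s|^2e^{-d\varphi}\omega=(1+o(1))\sum_kp_{k+1}(R)\,k!\,|c_k|^2\geq(1-o(1))\,p_m(R)\,|j_x^ms|^2.
\end{equation}
Applied to $P_x^ms$ with $R=S$, this gives the lower bound in \eqref{isometry}.

For the upper bound we use peak sections, as in \cite{tian}. Let $\chi:\C\to[0,1]$ be smooth, equal to $1$ for $|\zeta|\leq1/2$ and compactly supported in the unit disc. Given a polynomial $q$ of degree less than $m$, let $\tilde s=\chi(\zeta/S)\,q\,\fr$. Then $\|\tilde s\|_\varphi\leq(1+o(1))|q|$, and
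$$\int_\Sigma|\bar\partial\tilde s|^2e^{-d\varphi}\omega\leq Cd\int_{|\zeta|\geq S/2}|q(\zeta)|^2e^{-|\zeta|^2}\dd A=o(d)\,|q|^2.$$
The weighted metric on $\LL\otimes T_\Sigma$ has curvature at least $cd\cdot\omega$. By H\"ormander's estimate \cite[Chapter VIII]{dem}, the minimal solution of $\bar\partial r=\bar\partial\tilde s$ satisfies $\|r\|_\varphi^2\leq Cd^{-1}\int_\Sigma|\bar\partial\tilde s|^2e^{-d\varphi}\omega=o(1)|q|^2$. (The estimate extends to $\mathcal{C}^2$ weights by approximation.) Since $r$ is holomorphic on $D_x(S/2)$, \eqref{bessel} gives $|j_x^mr|=o(1)|q|$. Thus $q\mapsto\tilde s-r$ is a linear map into $H^0(\Sigma,\LL)$, of norm at most $1+o(1)$, whose composition with $j_x^m$ is $\mathrm{Id}+o(1)$. Hence $j_x^m$ has a right inverse of norm at most $1+o(1)$. This proves the claim on the rank and \eqref{isometry}. Now \eqref{mass} follows from \eqref{bessel}.

Integrate \eqref{mass} against $\omega_\varphi(x)$ and use \eqref{count}. We get
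$$d\int_\Sigma\|P_x^ms\|_\varphi^2\,\omega_\varphi(x)\leq(1+o(1))\frac{R^2}{p_m(R)}\|s\|_\varphi^2.$$
For $R^2=m+m^{2/3}$, Chebyshev's inequality gives $p_m(R)\geq1-m^{-1/3}$. So we may take $\Lambda_m=1+(m+m^{2/3})/(1-m^{-1/3})$.
\end{proof}

\subsection{Comparison of Gaussian measures}

The next computation is the standard one for volumes of $L^2$-balls, see \cite{bb}.

\begin{prop}\label{change}
We have $\log(Z_\varphi/Z_0)=d^2\En(\varphi)+o(d^2\|\varphi\|_{L^1})$. If $\varphi\geq0$, then $\gamma_0\leq(Z_\varphi/Z_0)\gamma_\varphi$. If $\varphi\leq0$, then $\gamma_0\geq(Z_\varphi/Z_0)\gamma_\varphi$.
\end{prop}

\begin{proof}
By \eqref{local} and \eqref{isometry} with $m=1$, we have $\E_{t\varphi}|\alpha(x)|^2e^{-td\varphi(x)}=(1+o(1))\,d\cdot(1+t\Delta\varphi(x))$ for $t\in[0,1]$. Therefore
$$\partial_t\log Z_{t\varphi}=d\cdot\E_{t\varphi}\int_\Sigma\varphi\,(|\alpha|^2+|\beta|^2)e^{-td\varphi}\omega=2d^2\int_\Sigma\varphi\,\omega_{t\varphi}+o(d^2\|\varphi\|_{L^1}),$$
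and we integrate over $[0,1]$. The two inequalities hold because $\|F\|_\varphi$ decreases when $\varphi$ increases.
\end{proof}

\subsection{The rate function}

Let $\mathcal{G}$ be the symmetric Green function, with $\ddc\mathcal{G}(\cdot,y)=\delta_y-\omega$ and $\int_\Sigma\mathcal{G}(\cdot,y)\,\omega=0$. The difference $\mathcal{G}-\log\dist^2$ is continuous on $\Sigma^2$. With $U_\nu=\int\mathcal{G}(\cdot,y)\,\dd\nu(y)$, we have $\psi_\nu=U_\nu-\max U_\nu$ and
\begin{equation}\label{green}
I(\nu)=2\max U_\nu-\iint\mathcal{G}\,\dd\nu\,\dd\nu.
\end{equation}
We write $Q_t=e^{t\Delta}$ for the heat semigroup of $\Sigma$.

\begin{prop}\label{rate}
\begin{enumerate}
\item The maps $\nu\mapsto\psi_\nu\in L^1$ and $\nu\mapsto\max U_\nu$ are continuous.
\item For $t>0$, the function $\psi^t=Q_t\psi_\nu$ is smooth and non-positive, and $\omega_{\psi^t}>0$. As $t\searrow0$, we have $\psi^t+t\searrow\psi_\nu$ pointwise, $\omega_{\psi^t}\to\nu$ and $\En(\psi^t)\to-I(\nu)$.
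\item The function $I$ is convex and lower semicontinuous, and vanishes only at $\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
The $\omega$-subharmonic functions with maximum $0$ form a compact subset of $L^1$, see \cite{gz}. The map $\psi\mapsto\omega+\ddc\psi$ is a continuous bijection from this set onto $\Prob(\Sigma)$, hence a homeomorphism. Since $\max U_\nu=-\int\psi_\nu\,\omega$, the first point follows.

The heat kernel is positive, so $\psi^t\leq0$ and $\omega_{\psi^t}=Q_t\nu>0$. Also $Q_t\nu\to\nu$. Since $\partial_t(\psi^t+t)=1+\Delta\psi^t>0$, the functions $\psi^t+t$ decrease to an $\omega$-subharmonic function. It equals $\psi_\nu$ almost everywhere, hence everywhere. By monotone convergence, $\En(\psi^t)=\int\psi_\nu\,\omega+\int\psi^{2t}\dd\nu$ tends to $-I(\nu)$.

In the same way, $-\iint\mathcal{G}\,\dd\nu\,\dd\nu=\sup_{t>0}(\Dir(Q_tU_\nu)-2t)$ is a supremum of continuous convex functions of $\nu$. The term $\max U_\nu$ in \eqref{green} is continuous and convex. Finally, $I(\nu)=0$ forces $\int\psi_\nu\,\omega=0$, that is $\psi_\nu=0$.
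\end{proof}

\section{Critical points and exponential moments}\label{largesection}

\subsection{The Wronskian and its potential}

The critical points of $[\alpha:\beta]$ are the zeros of the Wronskian $W=W_F=\alpha\otimes\nabla\beta-\beta\otimes\nabla\alpha$, a holomorphic section of $\LL^2\otimes T_\Sigma^*$; see \cite[Section 2.1]{anc}. We fix a metric on $T_\Sigma^*$ with curvature form $(2g-2)\omega$, and we set
$$v=\log\big(d^{-3}|W|^2\big),\qquad v_\varphi=v-2d\varphi.$$
The Poincar\'e--Lelong formula reads $\ddc v=n_d(T_u-\omega)$, that is
\begin{equation}\label{pl}
T_u(f)-\int_\Sigma f\omega=\frac1{n_d}\int_\Sigma v\,\Delta f\,\omega\qquad\text{for }f\in\mathcal{C}^2(\Sigma,\R).
\end{equation}

\begin{defn}
For $m\geq2$ and $x\in\Sigma$, we set
$$G_m(x)=\|P_x^m\alpha\wedge P_x^m\beta\|_\varphi^2,\qquad M_m(x)=\|P_x^m\alpha\|_\varphi^2+\|P_x^m\beta\|_\varphi^2.$$
Thus $G_m(x)$ is the Gram determinant of $P_x^m\alpha$ and $P_x^m\beta$.
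\end{defn}

Under $\gamma_\varphi$, the variable $M_m(x)$ has the law of $\Gamma_{2m}$. By the Gram--Schmidt process, $G_m(x)$ has the law of a product of independent variables $\Gamma_m$ and $\Gamma_{m-1}$. These laws do not depend on $x$ or $d$, and
\begin{equation}\label{negative}
\E_\varphi\,G_m(x)^{-t}<\infty\qquad\text{for }t<m-1.
\end{equation}

In the frame of Proposition \ref{model}, write $\alpha=a(\zeta)\fr$, $\beta=b(\zeta)\fr$ and $w=ab'-a'b$. Then $W=w\,\fr^2\otimes\dd\zeta$, and $|\dd\zeta|^2$ is of order $d$. By \eqref{isometry} we have $G_2(x)=(1+o(1))|w(0)|^2$. Together with \eqref{local}, this gives
\begin{equation}\label{vlocal}
v_\varphi=\log|w|^2-2|\zeta|^2+O(1)\ \text{ on }D_x(S),\qquad v_\varphi(x)=\log G_2(x)+O(1).
\end{equation}
The terms $O(1)$ do not depend on $F$; for the second one, this is because the exterior square of a plane is a line. We record two consequences. First,
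\begin{equation}\label{bilinear}
|W_F(x)|^2\leq Cd^3e^{2d\varphi(x)}\|\alpha\|_\varphi^2\|\beta\|_\varphi^2.
\end{equation}
Second, $\E_\varphi|v_\varphi(x)|\leq C$, so that by \eqref{pl}
\begin{equation}\label{typical}
\E_\varphi\Big|T_u(f)-\int_\Sigma f\omega-\frac{2d}{n_d}\int_\Sigma f\Delta\varphi\,\omega\Big|\leq\frac Cd\|\Delta f\|_{L^1}.
\end{equation}

\subsection{Exponential moment estimates}

We write $t^\pm=\max(\pm t,0)$ and $\log^\pm t=(\log t)^\pm$. For $A\subset\Sigma$, let $A_r$ be the set of points at distance at most $r$ from $A$. This section is devoted to the following estimate.

\begin{prop}\label{key}
Let $\varphi$ be an admissible weight, $\theta\in(0,1)$ and $\Theta\geq0$. There is a constant $C$ such that, for all large $d$ and every Borel set $A\subset\Sigma$,
$$\E_\varphi\exp\Big(d\int_A\big(\theta v_\varphi^-+\Theta v_\varphi^+\big)\,\omega_\varphi\Big)\leq\exp\big(Cd\cdot\Vol(A_{C/\sqrt d})\big).$$
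\end{prop}

The sharp constants come from the fact that $\theta$ may be arbitrarily close to $1$. The proof has two ingredients. The first is a quantitative form of the fact that two holomorphic functions with zero Wronskian are proportional. Power-type lower bounds for Wronskians are also used in value distribution theory, see \cite[Section 2]{exz}. Here we need an exponent close to $1$.

\begin{prop}\label{wronskian}
Let $m\geq2$ and $n>2m$. There is a constant $C$ with the following property. Let $a=\sum a_k\zeta^k$ and $b=\sum b_k\zeta^k$ be holomorphic near the closed unit disc, and put $w=ab'-a'b$ and $M=\sum_{k\leq n}(|a_k|^2+|b_k|^2)$. Then
$$\max_{i,j<m}|a_ib_j-a_jb_i|\leq C\Big(\sup_{|\zeta|\leq1}|w|\Big)^{1-2m/n}M^{2m/n}.$$
\end{prop}

\begin{proof}
Fix any norms on the finite-dimensional spaces below. For polynomials $p,q$ of degree at most $n$, the Wronskian $pq'-p'q$ is a linear function of $p\wedge q$, and it vanishes only if $p\wedge q=0$. The decomposable bivectors of norm one form a compact set. Hence
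\begin{equation}\label{grass}
|p\wedge q|\leq C|pq'-p'q|.
\end{equation}

By homogeneity we may assume $M=1$. Put $\tau=\sup_{|\zeta|\leq1}|w|$. The claim is clear if $\tau=0$ or $\tau\geq1$, so let $0<\tau<1$. Let $\tilde a,\tilde b$ be the Taylor polynomials of degree $n$ of $a,b$, and let $\tilde w$ be their Wronskian. The coefficients of $\tilde w$ of index less than $n$ are those of $w$, so they are at most $\tau$ in modulus. The other coefficients are bounded by a constant. For $0<r\leq1$, apply \eqref{grass} to $\tilde a(r\zeta)$ and $\tilde b(r\zeta)$, whose Wronskian is $r\tilde w(r\zeta)$. For $i,j<m$ we obtain
$$r^{2m}|a_ib_j-a_jb_i|\leq r^{i+j}|a_ib_j-a_jb_i|\leq C(\tau+r^n).$$
It remains to take $r=\tau^{1/n}$.
\end{proof}

The second ingredient is the geometric Brascamp--Lieb inequality \cite{bl,ball,barthe}, in Gaussian form. Its use for decoupling Gaussian processes goes back to \cite{kls}. We need a continuous family of projections, so we include the known heat flow proof, see \cite{cll,bcct,bh}.

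\begin{prop}\label{brascamp}
Let $V$ be a Euclidean space, and let $\E$ be the expectation for the Gaussian measure proportional to $e^{-|F|^2}\dd F$. Let $\nu$ be a finite measure on $\Sigma$, and let $(P_x)$ be a Borel family of orthogonal projections of $V$ such that $\int|P_xF|^2\dd\nu(x)\leq|F|^2$ for all $F$. Let $\Phi_x:V\to[-\infty,+\infty]$ be continuous functions, Borel in $x$, with $\Phi_x=\Phi_x\circ P_x$ and $\sup_x\E\,e^{|\Phi_x|}<\infty$. Then
$$\log\E\exp\Big(\int\Phi_x\,\dd\nu(x)\Big)\leq\int\log\E\,e^{\Phi_x}\,\dd\nu(x).$$
\end{prop}

\begin{proof}
By truncation, with Fatou's lemma on the left and dominated convergence on the right, we may assume that the $\Phi_x$ are uniformly bounded. Let $\Delta_V$ be the Laplacian of $V$ and $H_t=e^{t\Delta_V}$, so that $\E\,\Phi=H_{1/4}\Phi(0)$. Put $h_x(t,\cdot)=\log H_te^{\Phi_x}$ and $h=\int h_x\,\dd\nu(x)$. For $t$ in a compact subset of $(0,\infty)$, each derivative of $h_x$ is bounded uniformly in $x$. We have $(\partial_t-\Delta_V)h_x=|\nabla h_x|^2$ and $\nabla h_x=P_x\nabla h_x$. By Cauchy--Schwarz,
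$$|\nabla h|^2=\int\langle\nabla h_x,P_x\nabla h\rangle\,\dd\nu\leq\Big(\int|\nabla h_x|^2\dd\nu\Big)^{1/2}|\nabla h|.$$
It follows that $(\partial_t-\Delta_V)e^h=e^h\big(\int|\nabla h_x|^2\dd\nu-|\nabla h|^2\big)\geq0$. So $t\mapsto H_{1/4-t}(e^{h(t,\cdot)})(0)$ is non-decreasing on $(0,1/4]$. Comparing its limit at $0$ with its value at $1/4$ gives the result.
\end{proof}

By \eqref{frame}, Proposition \ref{brascamp} applies to $V=H^0(\Sigma,\LL)^2$ with the norm $\|\cdot\|_\varphi$, to the projections $P_x^m\oplus P_x^m$, and to any restriction of the measure $\frac d{\Lambda_m}\omega_\varphi$.

\begin{proof}[Proof of Proposition \ref{key}]
Choose an integer $K\geq2$, and then an integer $m$, such that
$$\theta':=\theta\,\frac{(K+2)^2}{K(K-1)}<1\qquad\text{and}\qquad\theta_m:=\frac{m-2}{\Lambda_m}>\theta'.$$
Put $n=2mK$ and $Y(x)=1+\log^+M_{n+1}(x)$. Constants may now depend on $K$, $m$ and $\Theta$. Since $G_2\leq M_{n+1}^2$, \eqref{vlocal} gives $v_\varphi^+\leq CY$.

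\medskip
\textbf{Step 1: an inequality near one point.} Work in the coordinate centred at $x$. Proposition \ref{wronskian} and \eqref{isometry} give
$$G_m(x)\leq C\Big(\sup_{|\zeta|\leq1}|w|^2\Big)^{1-1/K}M_{n+1}(x)^{2/K},$$
and therefore
$$-\sup_{|\zeta|\leq1}\log|w|^2\leq\frac K{K-1}\log^-G_m(x)+CY(x).$$
If $|\zeta_0|\leq1$, the disc of centre $\zeta_0$ and radius $K+1$ contains $D_x(K)$ and is contained in $D_x(K+2)$. The submean inequality on this disc and \eqref{vlocal} give
$$\log|w(\zeta_0)|^2\leq C+\frac1{(K+1)^2}\Big(\int_{D_x(K+2)}v_\varphi^+\frac{\dd A}\pi-\int_{D_x(K)}v_\varphi^-\frac{\dd A}\pi\Big).$$
Combining the last two inequalities, we find
\begin{equation}\label{onepoint}
\frac1{(K+1)^2}\int_{D_x(K)}v_\varphi^-\frac{\dd A}\pi\leq\frac K{K-1}\log^-G_m(x)+CY(x)+C\int_{D_x(K+2)}Y\,\frac{\dd A}\pi.
\end{equation}

\textbf{Step 2: averaging.} Choose $C_1$ such that every $D_x(K+2)$ has diameter at most $C_1/\sqrt d$, and put $A'=A_{2C_1/\sqrt d}$. Integrate \eqref{onepoint} against $\omega_\varphi(x)$ over $A_{C_1/\sqrt d}$, and use \eqref{local}, \eqref{count} and Fubini's theorem. For large $d$, the left side contributes at least $\frac{K^2}{(K+2)^2}\int_Av_\varphi^-\omega_\varphi$, and the last term contributes at most $C\int_{A'}Y\omega_\varphi$. Hence
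\begin{equation}\label{pathwise}
\int_A\big(\theta v_\varphi^-+\Theta v_\varphi^+\big)\,\omega_\varphi\leq\theta'\int_{A'}\log^-G_m\,\omega_\varphi+C\int_{A'}Y\omega_\varphi.
\end{equation}

\textbf{Step 3: decoupling.} Apply Proposition \ref{brascamp} to $\Phi_x=(m-2)\log^-G_m(x)$, which is allowed by \eqref{negative}. We get
$$\E_\varphi\exp\Big(\theta_md\int_{A'}\log^-G_m\,\omega_\varphi\Big)\leq e^{Cd\cdot\Vol(A')}.$$
The variable $M_{n+1}(x)$ has moments of all positive orders. So the same proposition, with $n+1$ in place of $m$, gives for every $t>0$
$$\E_\varphi\exp\Big(td\int_{A'}Y\omega_\varphi\Big)\leq e^{C_td\cdot\Vol(A')}.$$
We conclude from \eqref{pathwise} and H\"older's inequality, with exponent $\theta_m/\theta'>1$ on the first term.
\end{proof}

We now return to the measure $\gamma_0$.

\begin{prop}\label{upper}
Let $\varphi\geq0$ be an admissible weight which vanishes outside a Borel set $A$, possibly depending on $d$. Let $\theta\in(0,1)$. There is $C$ such that, for all $r\in\R$,
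$$\log\gamma_0\Big\{-\int_Av\,\omega_\varphi\geq r\Big\}\leq-\theta dr+d^2\Dir(\varphi)+2(1-\theta)d^2\int_\Sigma\varphi\,\omega_\varphi+o(d^2\|\varphi\|_{L^1})+Cd\cdot\Vol(A_{C/\sqrt d}).$$
\end{prop}

\begin{proof}
On this event, $\int_Av_\varphi^-\omega_\varphi\geq r+2d\int_\Sigma\varphi\,\omega_\varphi$. By Proposition \ref{key} and Markov's inequality, its $\gamma_\varphi$-measure is at most $\exp\big(-\theta dr-2\theta d^2\int_\Sigma\varphi\,\omega_\varphi+Cd\cdot\Vol(A_{C/\sqrt d})\big)$. Now use Proposition \ref{change} and \eqref{energy}.
\end{proof}

\section{Proofs of the main theorems}\label{prove}

\begin{proof}[Proof of Theorem \ref{smooth}]
By \eqref{pl}, a deviation of size $\epsilon$ forces $\int_\Sigma|v|\,\omega\geq n_d\epsilon/\|\Delta f\|_\infty$. Take $\theta_1\in(\theta,1)$, so that $\theta_1n_d\geq2\theta d$ for large $d$. Proposition \ref{key} with $\varphi=0$ and $A=\Sigma$ gives $\E_0\exp(\theta_1d\int_\Sigma|v|\,\omega)\leq e^{Cd}$. Markov's inequality proves the first point. Letting $d\to\infty$ and then $\theta\to1$, we get the upper bound in the second point.

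For the lower bound, we may replace $f$ by $-f$ and assume that $\max(-\Delta f)=\|\Delta f\|_\infty$. Fix $\eta>0$. There is a smooth function $\chi\geq0$, concentrated near a maximum of $-\Delta f$, such that
$$-\int_\Sigma\chi\Delta f\,\omega=1+\eta,\qquad\int_\Sigma\chi\,\omega\leq\frac{1+2\eta}{\|\Delta f\|_\infty}.$$
The weight $\varphi=-\epsilon_d\chi$ is admissible and non-positive, and $\int_\Sigma f\Delta\varphi\,\omega=(1+\eta)\epsilon_d$. Since $d\epsilon_d\to\infty$, \eqref{typical} shows that the event $T_u(f)-\int_\Sigma f\omega\geq\epsilon_d$ has $\gamma_\varphi$-measure at least $1/2$ for large $d$. By Proposition \ref{change} and \eqref{energy}, its $\gamma_0$-measure is at least
$$\frac{Z_\varphi}{2Z_0}=\exp\Big(-(2+o(1))\,\epsilon_dd^2\int_\Sigma\chi\,\omega\Big).$$
We conclude by letting $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ldp}]
Fix $\nu\in\Prob(\Sigma)$, and let $\psi^t$ be as in Proposition \ref{rate}.

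\medskip
\textbf{Step 1: lower bound.} Let $\mathcal{O}$ be an open set containing $\nu$. For small $t$ it contains $\omega_{\psi^t}$, and then $\gamma_{\psi^t}\{T_u\in\mathcal{O}\}\to1$ by \eqref{typical}. As $\psi^t\leq0$, Proposition \ref{change} gives $\liminf d^{-2}\log\gamma_0\{T_u\in\mathcal{O}\}\geq\En(\psi^t)$. The right side tends to $-I(\nu)$ as $t\to0$.

\medskip
\textbf{Step 2: upper bound.} We have $\E_0e^{\|F\|_0^2/2}=4^{N_d}$. So the event $\|F\|_0^2\geq d^3$ has probability at most $4^{N_d}e^{-d^3/2}$, and we may discard it. Outside it, \eqref{bilinear} gives
$$v=n_d\psi_{T_u}+\max v\leq n_d\psi_{T_u}+C\log d.$$
Fix $t>0$ and let $\varphi=\psi^t-\min\psi^t\geq0$. Since $\psi_\nu\leq\psi^t+t$, the set
$$\mathcal{O}_t=\Big\{\nu'\in\Prob(\Sigma):\ \int_\Sigma\psi_{\nu'}\,\omega_\varphi<\int_\Sigma\psi^t\omega_\varphi+2t\Big\}$$
is an open neighbourhood of $\nu$. If $T_u\in\mathcal{O}_t$, then $-\int_\Sigma v\,\omega_\varphi\geq-n_d(\int_\Sigma\psi^t\omega_\varphi+2t)-C\log d$. Apply Proposition \ref{upper} with $A=\Sigma$, and let $d\to\infty$ and then $\theta\to1$. Using \eqref{energy}, we get
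$$\limsup_{d\to\infty}\frac1{d^2}\log\gamma_0\{T_u\in\mathcal{O}_t\}\leq2\int_\Sigma\psi^t\omega_{\psi^t}+4t+\Dir(\psi^t)=\En(\psi^t)+4t.$$
The right side tends to $-I(\nu)$ as $t\to0$. A closed subset of $\Prob(\Sigma)$ is compact, so it is covered by finitely many such neighbourhoods. This proves the upper bound.

\medskip
\textbf{Step 3: the last assertion.} Let $J(\epsilon)$ be the minimum in the statement. It is attained and positive by Proposition \ref{rate}. It is finite, as we see by taking a smooth $\nu$ concentrated near a maximum of $f$. The function $J$ is convex, hence continuous on $(0,\max f-\int_\Sigma f\omega)$. By Steps 1 and 2, the upper limit is at most $-J(\epsilon)$, and the lower limit is at least $-J(\epsilon')$ for every $\epsilon'>\epsilon$. Let $\epsilon'\to\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gaussian}]
In this proof $\varphi=0$, and we write $P_x=P_x^2$ and $\E=\E_0$. Put
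$$X=\int_\Sigma\log G_2\cdot\Delta f\,\omega.$$
This variable is centred, because the law of $G_2(x)$ does not depend on $x$ and $\int_\Sigma\Delta f\,\omega=0$.

\medskip
\textbf{Step 1: reduction to $X$.} Let $(s_i)$ be an orthonormal basis of $H^0(\Sigma,\LL)$, and let $B=\sum|s_i|^2$. The Bergman kernel expansion \cite[Theorem 1.1]{dlm} gives $\|B-d\|_{\mathcal{C}^2}=O(1)$. This is uniform in $\LL$, since $\LL$ is the $d$-th power of a fixed bundle twisted by a flat bundle which ranges over a compact family.

Take a chart $z$ with $\omega=\lambda\,\dd A(z)$ and a local holomorphic frame. Let $k=\sum|f_i|^2$, where $f_i$ represents $s_i$. The value and the derivative of the function representing $\alpha$ have a covariance matrix of determinant $k^2\partial_z\partial_{\bar z}\log k=k^2\pi\lambda\,(d+\Delta\log B)$. Therefore $|W|^2=G_2B^2(d+\Delta\log B)\,\pi\lambda|\dd z|^2$, and
$$v=\log G_2+\log(\pi\lambda|\dd z|^2)+O(1/d).$$
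The function $\lambda|\dd z|^2$ is globally defined, and $\Delta\log(\lambda|\dd z|^2)=2-2g-\kappa/2\pi$. So \eqref{pl} becomes
\begin{equation}\label{reduction}
T_u(f)-\int_\Sigma f\omega-\frac{b(f)}d=\frac X{n_d}+O(d^{-2}).
\end{equation}

\textbf{Step 2: the variance.} We claim that, for every continuous function $\rho$,
\begin{equation}\label{variance}
d\cdot\Var\Big(\int_\Sigma\log G_2\cdot\rho\,\omega\Big)\longrightarrow\sigma^2\|\rho\|_{L^2}^2.
\end{equation}
Let $c(x,y)=\Cov(\log G_2(x),\log G_2(y))$. The function $\log G_2(x)$ is even in $F$, so it has no component in the first Wiener chaos. Conditioning on $(P_x\alpha,P_x\beta)$ acts on the $j$-th chaos by the $j$-th tensor power of the projection, see \cite[Chapter 4]{janson}. Hence $|c(x,y)|\leq C\|P_yP_x\|^2$. By \eqref{frame}, it follows that $d\int_\Sigma|c(x,y)|\,\omega(y)\leq C$.

Let $s$ be a unit vector in the image of $P_x$. Use \eqref{mass} at $y$ with radius $1$, then \eqref{count}, then \eqref{mass} at $x$ with a fixed radius $R$. This gives
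$$d\int_{\Sigma\setminus D_x(R+2)}\|P_ys\|_0^2\,\omega(y)\leq C\int_{\Sigma\setminus D_x(R)}|s|^2\omega\leq C(1-p_2(R))+o(1).$$
Thus the part of $d\int|c(x,y)|\,\omega(y)$ coming from $y\notin D_x(R+2)$ is small when $R$ and then $d$ are large.

Near $x$, write $\alpha=a(\zeta)\fr$. By \eqref{local} and the bound on $B$, the kernel $\E\,a(\zeta)\overline{a(\zeta')}$ is locally bounded, uniformly in $d$. By \eqref{isometry} for all $m$, its Taylor coefficients tend to those of $e^{\zeta\bar\zeta'}$. So it converges to $e^{\zeta\bar\zeta'}$ locally uniformly, with its derivatives. Hence $(w(0),w(\zeta))$ converges in law to the corresponding pair for two independent Gaussian entire functions. By \eqref{vlocal}, the variables $\log|w(\zeta)|^2$ differ from $\log G_2$ by bounded deterministic terms when $\zeta$ is bounded. They therefore have bounded moments of every order, and $c(x,y)$ converges to the covariance in the definition of $\sigma^2$. Since $d\cdot\omega=(1+o(1))\,\dd A/\pi$, the integral defining $\sigma^2$ converges absolutely, and \eqref{variance} follows by dominated convergence.

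For $\rho=1$, the variable in \eqref{variance} is the sum of $2\log\|F\|_0^2$ and of a function of $F/\|F\|_0$. These two terms are independent, and the first has variance $(2+o(1))/d$. So $\sigma^2\geq2$.

\medskip
\textbf{Step 3: the Laplace transform.} Let $L(t)=\log\E\,e^{tdX}$. We claim that, for every sequence $t_d\to0$,
\begin{equation}\label{laplace}
L(t_d)=\big(\tfrac12\sigma^2\|\Delta f\|_{L^2}^2+o(1)\big)\,t_d^2d.
\end{equation}
Let $\chi:(0,\infty)^2\to[0,1]$ be smooth with compact support. Write $\log G_2=\Phi_1+\Phi_2$, where $\Phi_1=\chi(G_2,M_2)\log G_2$. Let $X=X_1+X_2$ be the corresponding decomposition into centred variables, and put $L_i(t)=\log\E\,e^{tdX_i}$.

The number $\eta=\E\big(\Phi_2(x)^2e^{|\Phi_2(x)|/2}\big)$ does not depend on $x$ or $d$. By \eqref{negative} it is finite, and it can be made arbitrarily small by the choice of $\chi$. For $|\tau|\leq1/2$ we have $\log\E\,e^{\tau\Phi_2(x)}\leq\tau\E\,\Phi_2(x)+\eta\tau^2$. So Proposition \ref{brascamp} gives
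\begin{equation}\label{bernstein}
L_2(t)\leq\Lambda_2\,\eta\,\|\Delta f\|_{L^2}^2\,t^2d\qquad\text{if }\ |t|\leq(2\Lambda_2\|\Delta f\|_\infty)^{-1}.
\end{equation}
Letting $t\to0$, we also get $d\cdot\Var(X_2)\leq2\Lambda_2\eta\|\Delta f\|_{L^2}^2$.

Now consider $Y=d\cdot X_1$ as a function of $F$; in this paragraph constants depend on $\chi$. Each $\Phi_1(x)$ is a fixed smooth compactly supported function of $(P_x\alpha,P_x\beta)$. By \eqref{frame} and Cauchy--Schwarz, $|\nabla Y|\leq C\sqrt d$ and the Hessian of $Y$ has operator norm at most $C$. As in \cite{nv}, we use the function
$$\Xi(F)=\frac12\int_0^1\!\!\int\big\langle\nabla Y(F),\nabla Y(rF+\sqrt{1-r^2}\,F')\big\rangle\,\dd\gamma_0(F')\,\dd r.$$
It is bounded by $Cd$ and is $C\sqrt d$-Lipschitz. The Gaussian covariance identity gives $\E\,\Xi=\Var(Y)$ and $\E(Ye^{tY})=t\,\E(\Xi e^{tY})$. In other words $L_1'(t)=t\,\E^t\Xi$, where $\E^t$ is the expectation for the measure $e^{tY-L_1(t)}\gamma_0$. Since $L_1\geq0$, the relative entropy of this measure is $tL_1'(t)-L_1(t)\leq Ct^2d$. Gaussian concentration gives $\log\E\,e^{\pm t(\Xi-\E\Xi)}\leq Ct^2d$. The entropy inequality then yields $|t|\,|\E^t\Xi-\E\,\Xi|\leq Ct^2d$. Integrating $L_1'$, we find
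$$L_1(t)=\tfrac12t^2d^2\Var(X_1)+O(|t|^3d).$$

For conjugate exponents $p,q>1$, H\"older's inequality gives
$$pL_1(t/p)-\frac pqL_2(-qt/p)\leq L(t)\leq\frac1pL_1(pt)+\frac1qL_2(qt).$$
Take $t=t_d$ and divide by $t_d^2d$. Let $d\to\infty$, then $\eta\to0$, then $p\to1$. With \eqref{variance} and the bounds on $L_2$ and $\Var(X_2)$, this proves \eqref{laplace}.

\medskip
\textbf{Step 4: conclusion.} Put $t_d=n_d\epsilon_d$, so that $t_d\to0$ and $t_d^2d\to\infty$. Apply \eqref{laplace} to all real multiples of $t_d$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{dz}, $X/t_d$ satisfies a large deviations principle with speed $t_d^2d$ and rate function $y\mapsto y^2/(2\sigma^2\|\Delta f\|_{L^2}^2)$. By \eqref{reduction}, the event in the theorem is $|X/t_d+o(1)|\geq1$. Since $t_d^2d\sim4\epsilon_d^2d^3$, the result follows.
\end{proof}

\begin{oss}\label{window}
Let $\epsilon_d=s/d$ with $s>0$ fixed. Then the probability in Theorem \ref{gaussian} lies between $e^{-Cd}$ and $e^{-cd}$ for large $d$, with constants depending on $s$ and $f$. The upper bound follows from \eqref{reduction} and from \eqref{bernstein} with $\chi=0$. The proof of the lower bound in Theorem \ref{smooth}, with $\eta=1$, still works when $d\epsilon_d$ is a large constant. The lower bound for every $s$ follows by monotonicity.
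\end{oss}

\begin{proof}[Proof of Theorem \ref{number}]
Replacing $\frac1{2d}\#(\Crit(u)\cap U)$ by $T_u(U)$ changes $\epsilon_d$ only by a factor $1+o(1)$. A deficit in $U$ is an excess in the closure of $\Sigma\setminus\overline U$, which has the same boundary. So it suffices to prove the upper bound for the event $T_u(\overline U)\geq\Vol(U)+\epsilon_d$, and the lower bound for the event $T_u(U)\geq\Vol(U)+\epsilon_d$.

Let $\tau$ be the signed distance to $\partial U$, negative in $U$. It is $\mathcal{C}^2$ near $\partial U$. Let $a$ be a fixed positive multiple of $\epsilon_d$, so that $a\to0$ and $da^2\to\infty$. For a function $q$ on $\R$, write $[q]=q(\tau/a)$. We have
$$\int_\Sigma[q]\,\omega=\ell a\int_\R q+O(a^2),\qquad4\pi a^2\Delta[q]=[q'']+O(a)\,\big|[q']\big|.$$
The first formula holds for $q$ bounded with compact support, the second for $q$ smooth with $q'$ compactly supported. Hence, if $p\in\mathcal{C}_c^\infty(\R)$ and $1+p''>0$, the weight $\varphi=4\pi a^2[p]$ is admissible, and
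\begin{equation}\label{strip}
\|\varphi\|_{L^1}=O(a^3),\qquad\int_\Sigma\varphi\,\omega=4\pi\ell a^3\Big(\int_\R p+o(1)\Big),\qquad\Dir(\varphi)=4\pi\ell a^3\Big(\int_\R p'^2+o(1)\Big).
\end{equation}
We will use smoothings of the profile $\hat p(s)=-\frac12((1-|s|)^+)^2$. It satisfies
$$\hat p''=2\delta_0-\mathbf{1}_{[-1,1]},\qquad\int_\R\hat p=-\frac13,\qquad\int_\R\hat p'^2=\frac23.$$
Fix $\eta\in(0,1/10)$ and a smooth probability density $k$ supported in $[0,\eta]$.

\medskip
\textbf{Step 1: lower bound.} Take $a=\epsilon_d/((1-5\eta)\ell)$, $\tilde k=k(\cdot+2\eta)$ and $p=(1-\eta)\,\tilde k*\hat p$. Then $p\leq0$ and $1+p''\geq\eta$. Let $q:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-\eta]$ and to $0$ on $[0,\infty)$. We have
$$\int_\Sigma[q]\,\omega\geq\Vol(U)-\eta\ell a-O(a^2),\qquad\int_\R qp''\geq(1-\eta)(1-2\eta),\qquad\frac1d\|\Delta[q]\|_{L^1}=O\Big(\frac1{da}\Big)=o(a).$$
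By \eqref{typical}, with $\gamma_\varphi$-probability tending to $1$,
$$T_u(U)\geq T_u([q])\geq\Vol(U)+(1-5\eta)\ell a=\Vol(U)+\epsilon_d.$$
By \eqref{energy} and \eqref{strip}, $\En(\varphi)\geq-(\frac{16\pi}3+o(1))\ell a^3$. We apply Proposition \ref{change} and let $\eta\to0$.

\medskip
\textbf{Step 2: upper bound.} Take $a=\epsilon_d/\ell$. Let $\chi\geq0$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For a large constant $R$, put
$$p=(1-\eta)\big(k*\hat p+\tfrac12\chi(\cdot/R)\big),\qquad A=\{|\tau|\leq2Ra\}.$$
Then $p\geq0$, $1+p''\geq\eta/2+2(1-\eta)k$ and $\int_\R p'^2\leq\frac23+O(1/R)$. For large $d$ we thus have $\omega_\varphi\geq2(1-\eta)[k]\,\omega$. Note also that $d\cdot\Vol(A_{C/\sqrt d})=O(da)=o(d^2a^3)$ for every $C$.

Fix $\delta>0$. By Proposition \ref{key} with weight $0$ and arbitrarily large $\Theta$, the inequalities
$$\int_Av^+\omega\leq\delta da^3,\qquad\int_Av^-\omega\leq\delta da^2$$
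fail with probability $O(e^{-C'd^2a^3})$ for every $C'$. So we may assume that they hold. The constants $C$ below do not depend on $\delta$.

Let $q$ be the convolution of $k$ with $s\mapsto\min(1,(1-s)^+)$. Then $[q]\geq\mathbf{1}_{\overline U}$, $\int_0^\infty q\leq\frac12+\eta$ and $q''=k(\cdot-1)-k$. If $T_u(\overline U)\geq\Vol(U)+\ell a$, then \eqref{pl} gives
$$\Big(\frac12-\eta-o(1)\Big)\ell a\leq\frac1{n_d}\int_\Sigma v\,\Delta[q]\,\omega\leq\frac1{4\pi a^2n_d}\Big(\int_Av^-[k]\,\omega+C\delta da^3\Big).$$
For $\delta$ small enough, it follows that $\int_Av^-[k]\,\omega\geq4\pi(1-3\eta)\ell da^3$, and then that
$$-\int_Av\,\omega_\varphi\geq2(1-\eta)\int_Av^-[k]\,\omega-C\delta da^3\geq8\pi(1-5\eta)\ell da^3.$$
Apply Proposition \ref{upper} and \eqref{strip}, and let $d\to\infty$ and then $\theta\to1$. We obtain
$$\limsup_{d\to\infty}\frac{\log\gamma_0\{T_u(\overline U)\geq\Vol(U)+\epsilon_d\}}{\ell d^2a^3}\leq-8\pi(1-5\eta)+\frac{8\pi}3+O(1/R).$$
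As $R\to\infty$ and then $\eta\to0$, the right side tends to $-16\pi/3$. Since $\ell a^3=\epsilon_d^3/\ell^2$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hole}]
The set $\{\nu:\nu(U)=0\}$ is closed and does not contain $\omega$. So both upper bounds follow from Theorem \ref{ldp}. This set has empty interior, and the lower bounds need a separate argument.

\medskip
\textbf{Claim:} \emph{If the support of $\nu$ does not meet $\overline U$, then $\liminf d^{-2}\log\gamma_0\{\Crit(u)\cap U=\emptyset\}\geq-I(\nu)$.}

\medskip
Let us first deduce the theorem. A smooth $\nu$ gives the bound $e^{-Cd^2}$. Suppose that $U$ has $\mathcal{C}^2$ boundary and that $\nu(U)=0$. Let $(\phi_t)$ be the flow of a smooth vector field which points strictly out of $U$ along $\partial U$. For $t>0$, the Claim applies to $(\phi_t)_*\nu$. The map $\phi_t$ is $(1+O(t))$-bi-Lipschitz, so $\mathcal{G}(\phi_tx,\phi_ty)-\mathcal{G}(x,y)\to0$ uniformly as $t\to0$. By \eqref{green} and Proposition \ref{rate}, $I((\phi_t)_*\nu)\to I(\nu)$. This gives the limit.

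We now prove the Claim. We may assume that $I(\nu)<\infty$. Fix a closed disc $\overline D\subset\Sigma\setminus\overline U$ with centre $x_0$.

\medskip
\textbf{Step 1: one pair whose Wronskian does not vanish on $\overline U$.} By the theorem of Gunning and Narasimhan \cite{gunning}, $\Sigma\setminus\{x_0\}$ carries a holomorphic function without critical points. By Runge's theorem for compact Riemann surfaces \cite{behnke,royden}, it is a uniform limit on $\Sigma\setminus D$ of meromorphic functions on $\Sigma$ whose only pole is $x_0$. So there is a covering $u_0=[\alpha_0:\beta_0]$, of some fixed degree $k$, with no critical point in $\overline U$.

By Jacobi inversion, the effective divisors of degree $g$ supported in $D$ fill a subset of $\Pic^g(\Sigma)$ with non-empty interior. The sum of sufficiently many copies of such a set is the whole torus. Hence there is $k_1$ such that every line bundle of degree $k_1$ has a section with all its zeros in $D$.

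Choose $d-k-k_1$ points in the support of $\nu$ whose empirical measures tend to $\nu$. Add $k_1$ points of $D$ so as to get the divisor of a section $s$ of $\LL\otimes u_0^*\mathcal{O}(-1)$. Give this bundle a metric with curvature $(d-k)\omega$, and normalise $s$ by $\max|s|=1$. Then $\log|s|^2=(d-k)\psi_{\nu_d}$, where $\nu_d\to\nu$ uniformly in $\LL$. The pair $F_0=(s\alpha_0,s\beta_0)$ satisfies $\|F_0\|_0\leq C$, and its Wronskian is $s^2W_{(\alpha_0,\beta_0)}$.

Fix $\delta>0$. The function $\psi_\nu$ is continuous on $\overline U$. By Proposition \ref{rate} and Dini's theorem, there is $t\in(0,\delta)$ such that $\psi=\psi^t$ satisfies $|\psi-\psi_\nu|\leq\delta$ on $\overline U$ and $\En(\psi)\geq-I(\nu)-\delta$. On $\Sigma$ we have $\psi_{\nu_d}\leq Q_t\psi_{\nu_d}+t\leq\psi+\delta+o(1)$. On $\overline U$ we have $\psi_{\nu_d}\to\psi_\nu$ uniformly, since the supports of the $\nu_d$ stay away from $\overline U$. So, for large $d$,
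$$\|F_0\|_\psi^2\leq e^{2\delta d},\qquad|W_{F_0}|^2\geq e^{2d\psi-3\delta d}\ \text{ on }\overline U.$$

\textbf{Step 2: perturbation.} Let $\varphi=\psi-6\delta\leq0$ and $\mathcal{B}=\{F:\|F\|_\varphi^2\leq4N_d\}$. Markov's inequality gives $\gamma_\varphi(\mathcal{B})\geq1/2$. If $F\in\mathcal{B}$, then $\|F\|_\psi^2\leq4N_de^{-6\delta d}$. By \eqref{bilinear} for the weight $\psi$ and the bilinearity of the Wronskian,
$$|W_{F_0+F}-W_{F_0}|^2\leq Cd^5e^{2d\psi-4\delta d}.$$
Thus $W_{F_0+F}$ has no zero in $\overline U$ when $d$ is large. Since $\mathcal{B}$ is symmetric, Jensen's inequality gives $\gamma_0(F_0+\mathcal{B})\geq e^{-\|F_0\|_0^2}\gamma_0(\mathcal{B})$. By Proposition \ref{change},
$$\gamma_0(F_0+\mathcal{B})\geq c\,Z_\varphi/Z_0\geq\exp\big(-d^2(I(\nu)+13\delta+o(1))\big).$$
As $\delta$ is arbitrary, the Claim is proved.
\end{proof}

\end{document}
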